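\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Unf}{\mathrm{Unf}}
\newcommand{\lk}{\mathit{link}}
\newcommand{\code}{\mathit{code}}
\newcommand{\stk}{\mathit{stack}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\col}{\mathsf{col}}
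\newcommand{\nop}{\mathsf{nop}}

\title{Linked Trees, Unfoldings, and the\\ Collapsible Pushdown Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Caucal-style characterisation of the trees generated by higher-order recursion schemes, with no safety assumption. The trees of order $n$ are exactly those obtained from a regular tree by $n$ applications of one finite-state operation. We also prove a transfer theorem, by which this operation preserves decidability of model checking on every input tree.

The operation acts on linked trees, in which a node may have an edge to one of its ancestors. It lets a finite automaton walk on the tree and unfolds its runs, linking each run to its last departure from a chosen ancestor.

Hague, Murawski, Ong, and Serre asked for a Caucal-style definition of collapsible pushdown graphs. Our answer is exact for the trees that these graphs unfold to. For the graphs themselves it holds up to bisimulation.
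\end{abstract}

\section{Introduction}

A \emph{recursion scheme} is a simply typed functional program over uninterpreted constructors. Evaluating it produces a tree, usually infinite, and the highest order of a type in the program is the order of the scheme. The schemes of order $n$ generate the same trees as \emph{collapsible pushdown automata} of order $n$~\cite{HMOS}. Those that obey the syntactic condition of \emph{safety} correspond to automata without the collapse operation~\cite{KNU}.

All these trees have a decidable theory in monadic second-order logic (MSO). This is a theorem of Ong~\cite{Ong}, and it has also been proved with games on stacks~\cite{HMOS}, with types~\cite{KO}, and by transforming the scheme according to the property to be checked~\cite{Par21}.

\paragraph{Hierarchies by transformations I: The safe case.}
Safe trees have a third description, which mentions neither types nor stacks. One starts from regular trees and alternates two operations: defining a graph inside a tree by finite-state walks, and unfolding a graph into a tree. The result is the \emph{Caucal hierarchy}~\cite{Cau}. It does not grow when walks are replaced by arbitrary MSO interpretations~\cite{CW}. Both operations preserve decidability of MSO on every input; for unfolding, this is a theorem of Courcelle and Walukiewicz~\cite{CoW}. Decidability at all orders thus follows from a statement in which the order does not appear.

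\paragraph{Hierarchies by transformations II: The unsafe case.}
When they introduced collapsible pushdown automata, Hague, Murawski, Ong, and Serre~\cite{HMOS} asked for a definition of their graphs in the manner of Caucal. They sought a class of transformations that produces the graphs of order $n+1$ from the trees of order $n$, and that preserves decidability of the modal $\mu$-calculus.

Caucal's own operations do not suffice. They lead from order $n$ to order $n+1$ also without safety~\cite[Section~8.2]{BCOS}, but from regular trees they reach only safe trees, and Parys~\cite{Par20} found a tree of order $2$ that no safe scheme generates.

The closest earlier work uses trees with additional edges. Broadbent~\cite{Bro11,Bro12} describes collapsible graphs of order $2$ through nested words and the nested trees of Alur, Chaudhuri, and Madhusudan~\cite{ACM}. Kartzow~\cite{Kar} adds edges between matching operations to the run trees of order-$n$ automata without collapse, and interprets the result in collapsible graphs of order $n+1$. On the logical side, Salvati and Walukiewicz~\cite{SW} prove a transfer theorem for the evaluation of infinite lambda-terms with finitely many types and lambda-variables. To our knowledge, no operation independent of the order was known to generate the whole hierarchy level by level.

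\paragraph{Contributions.}
We provide such an operation, and our first result is that it generates exactly the right trees (Theorem~\ref{thm:hierarchy}). It differs from Caucal's construction in that the unfolding remembers one more thing. A walk that ends in a node $v$ has visited every ancestor of $v$. We link the walk to its last departure from one of these ancestors: either the parent of $v$, or the node to which $v$ is itself linked. In the next round, walks may follow the new links. Following a link in round $k$ corresponds precisely to a collapse of order $k$.

Our second result is a transfer theorem (Theorem~\ref{thm:transfer}), valid for arbitrary linked trees with no nesting condition on the links. Since MSO is already undecidable on nested trees~\cite{ACM}, we state it for alternating parity automata that mark the nodes they leave and read these marks through links. Dependence on a linked ancestor is found in Stirling's dependency tree automata~\cite{Sti}. Recording the largest priority seen since that ancestor is familiar from higher-order model checking~\cite{Ong,KO,HMOS}, and related games on B\"ohm trees are studied by Tsukada and Ong~\cite{TO}. The proof passes back and forth between one-way and two-way automata, as is done for safe schemes by Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP}. Upward moves are eliminated by adapting Walukiewicz's reduction of pushdown games~\cite{Wal}.

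Our answer departs from the wording of the question in two ways. First, the intermediate trees carry links, which cannot simply be recomputed from labels (Remark~\ref{rem:labels}). Second, only trees are characterised up to isomorphism. Every graph that we produce is isomorphic to a collapsible pushdown graph, but in the converse direction we obtain a covering, and hence a bisimilar graph. We do not prove isomorphism in that direction.

\paragraph{Outline.}
Section~\ref{sec:prelim} introduces linked trees, walkers, and collapsible pushdown automata. Section~\ref{sec:hierarchy} proves the characterisation, and Section~\ref{sec:transfer} the transfer theorem. Section~\ref{sec:conclusions} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Linked trees.}
Let $D$ be a finite set of \emph{directions} and $\Lambda$ a finite set of \emph{labels}. A \emph{tree} $t$ is a nonempty prefix-closed subset of $D^*$, whose elements $v$ are called \emph{nodes} and carry labels $t(v)\in\Lambda$. The \emph{ancestors} of a node are its proper prefixes. A \emph{linked tree} has in addition a partial function $\lk$ that maps a node to one of its ancestors. It is \emph{plain} if $\lk$ is nowhere defined. A plain tree is \emph{regular} if it has finitely many subtrees up to isomorphism.

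A \emph{move} is a direction $d$, or one of $\stay$, $\up$, $\jump$. These lead from $v$ to $vd$, to $v$, to the parent of $v$, and to $\lk(v)$, respectively. A move is \emph{possible} at $v$ if its target exists. Directions are also called \emph{descents}, while $\up$ and $\jump$ are \emph{returns}. A \emph{walk} is a sequence of possible moves starting at the root.

\begin{fact}\label{fact:departure}
Consider a finite walk ending in $v$, and an ancestor $u$ of $v$. The walk visits $u$. After its last visit it descends to a child of $u$, and it never leaves the subtree of that child.
\end{fact}

\begin{proof}
Let $u'$ be the child of $u$ that is a prefix of $v$. The walk starts outside the subtree of $u'$ and ends inside it. The last move made from outside enters this subtree, and the only move that can do so is the descent from $u$ to $u'$.
\end{proof}

We call this descent the \emph{departure from $u$}.

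\paragraph{Machines.}
We use two kinds of machines, with the following common conventions. A machine has finitely many \emph{actions} and finitely many \emph{states}. Each state, and hence each configuration, is either \emph{visible} or \emph{silent}; the initial one is visible. A visible configuration has an output label, and at most one successor for each action. A silent configuration has at most one successor.

An \emph{$a$-stride} starts in a visible configuration, passes to its $a$-successor, and follows successors until it meets a visible configuration. If this process blocks or goes on forever, there is no $a$-stride. The \emph{graph} of the machine has the reachable visible configurations as vertices, and an $a$-edge for each $a$-stride. Its \emph{unfolding} is the tree whose nodes are the action words $w$ that label paths from the initial configuration. The label of $w$ is the output label at the end of this path.

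The \emph{run of $w$} is the concatenation of the $|w|$ strides on this path. A step of this run \emph{belongs to} the ancestor $w'$ of $w$ if it is part of the stride that starts at $w'$. Thus we can define $\lk(w)$ by designating a step in the run of $w$: the link goes to the ancestor to which that step belongs.

A graph \emph{covers} another if there is a map from the first to the second that preserves the initial vertex, the labels, and the edges, and such that a vertex has an $a$-edge whenever its image has one. In that case the two graphs have the same unfolding.

\paragraph{Walkers.}
A \emph{walker} $\Ww$ is a machine that runs on a linked tree $t$. Its configurations are pairs $(q,v)$ of a state and a node, and it starts at the root. A partial function determines a move and a new state from $q$, $t(v)$, and, if $q$ is visible, the action. There is no successor when this move is impossible. For a visible state $q$, the pair $(q,t(v))$ also determines the output label and a \emph{link instruction}, which is one of $\none$, $\up$, $\jump$.

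The linked tree $\Unf(\Ww,t)$ is the unfolding of the graph of $\Ww$ on $t$, with the following links. Suppose that the run of $w$ ends in $(q,v)$, and that the link instruction is a move leading from $v$ to a node $u$. Then the designated step is the departure from $u$. If the instruction is $\none$ or is impossible at $v$, then $w$ has no link.

The linked trees of \emph{level $0$} are the regular plain trees. Those of \emph{level $n+1$} are the trees $\Unf(\Ww,t)$, where $\Ww$ is a walker and $t$ has level $n$.

\begin{example}\label{ex:one}
Let $t_0$ be a single infinite branch with a constant label. Let $\Ww_1$ have one state and the link instruction $\up$. It descends on the action ``$[$'' and moves up on the action ``$]$''. The nodes of $t_1=\Unf(\Ww_1,t_0)$ are the prefixes of well-bracketed words. The link of $w$ goes to the prefix that precedes the last unmatched bracket of $w$.
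\end{example}

\begin{example}
A walker $\Ww_2$ on $t_1$ first follows the brackets given to it as actions. On the action $\$$ it jumps, and from then on it moves up on the action $\#$. The leaves of $\Unf(\Ww_2,t_1)$ are the words $w\,\$\,\#^k$, where $k$ is the number of letters before the last unmatched bracket of $w$. The tree used by Parys~\cite{Par20} to separate safe from unsafe schemes is a variant of this one.
\end{example}

\paragraph{Collapsible pushdown automata.}
Let $n\ge1$. Take a finite alphabet $\Gamma$ in which every symbol has an \emph{order} in $\{1,\dots,n\}$, and a bottom symbol $\bot\notin\Gamma$. A \emph{$0$-stack} is a symbol; if its order is at least $2$, it carries a natural number called its \emph{pointer}. A \emph{$k$-stack} is a nonempty sequence of $(k-1)$-stacks, the last of which is on top. The initial $n$-stack contains only one symbol, $\bot$. Besides $\nop$, which does nothing, there are the following operations on $n$-stacks:
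\begin{itemize}
\item $\push^\gamma$, for $\gamma\in\Gamma$, appends $\gamma$ to the top $1$-stack. If $\gamma$ has order $k\ge2$, its pointer is the length of the top $k$-stack minus one.
\item $\cpy_k$, for $2\le k\le n$, duplicates the last element of the top $k$-stack, pointers included.
\item $\pop_k$, for $1\le k\le n$, removes the last element of the top $k$-stack. It applies if that stack has length at least $2$.
\item $\col_k$, for $2\le k\le n$, applies if the top symbol has order $k$ and pointer $h\ge1$. It truncates the top $k$-stack to its first $h$ elements.
\end{itemize}

A \emph{collapsible pushdown automaton} (CPDA) of order $n$ is a machine whose configurations consist of a state and an $n$-stack. A partial function determines an operation and a new state from the state, the top symbol, and, in a visible state, the action. There is no successor when the operation does not apply. A visible state and the top symbol also determine the output label and a link instruction, which is $\none$ or $\tp$.

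Every symbol other than $\bot$ in the stack was \emph{created} by some push step of the run; a copy counts as created by the same step as its original. The linked tree \emph{generated} by a CPDA is the unfolding of its graph. A node has a link if its instruction is $\tp$ and its top symbol is not $\bot$, and the designated step is then the one that created the top symbol. Erasing the links gives the tree generated in the usual sense.

A CPDA of order $0$ has no stack and produces no links. Such automata generate exactly the regular plain trees.

\section{Levels of linked trees and orders of automata}\label{sec:hierarchy}

This section shows that the hierarchy of linked trees is the collapsible pushdown hierarchy:

\begin{theorem}\label{thm:hierarchy}
For every $n\ge0$, a linked tree has level $n$ if and only if it is generated by a CPDA of order $n$. Both translations are effective.
\end{theorem}

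Each direction rests on a lemma that changes the order by one:

\begin{lemma}\label{lem:raise}
Given a CPDA $\Pp$ of order $n\ge0$ generating $t$, and a walker $\Ww$, one can construct a CPDA $\Pp^+$ of order $n+1$ that generates $\Unf(\Ww,t)$. Its graph is isomorphic to the graph of $\Ww$ on $t$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Given a CPDA $\Pp$ of order $n\ge1$, one can construct in polynomial time a CPDA $\Pp^-$ of order $n-1$, generating a linked tree $t$, and a walker $\Ww$ such that $\Pp$ generates $\Unf(\Ww,t)$. The graph of $\Ww$ on $t$ covers the graph of $\Pp$.
\end{lemma}

Theorem~\ref{thm:hierarchy} follows by induction on $n$. For $n=0$, both classes consist of the regular plain trees. A tree of level $n+1$ is $\Unf(\Ww,t)$ for some $t$ of level $n$. By the induction hypothesis $t$ is generated at order $n$, and Lemma~\ref{lem:raise} applies. Conversely, Lemma~\ref{lem:lower} writes a tree generated at order $n+1$ as $\Unf(\Ww,t)$, where $t$ is generated at order $n$ and therefore has level $n$.

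\subsection{From walkers to stacks}

\begin{proof}[Proof of Lemma~\ref{lem:raise}]
The automaton $\Pp^+$ keeps the state of $\Ww$ in its own state. It represents a node $v$ by the sequence of configurations of $\Pp$ on the path from the root to $v$. We first treat the case $n\ge1$.

\emph{Codes of nodes.}
To the alphabet of $\Pp$ we add a symbol $\star$ of order $n+1$, and \emph{tags} $\langle d,p,\gamma\rangle$ of order $1$. Here $d$ is a direction, $p$ a visible state of $\Pp$, and $\gamma\in\Gamma\cup\{\bot\}$. A descent in direction $d$ is performed by the following silent procedure.
\begin{enumerate}
\item Read the state of $\Pp$ from the tag on top of the stack. If the top symbol is $\bot$, take the initial state.
\item Execute $\cpy_{n+1}$, and pop the tag if there is one.
\item Simulate the $d$-stride of $\Pp$ on the top $n$-stack. In doing so, replace $\push^\gamma$ by $\push^\star$ followed by $\push^\gamma$, and replace $\pop_1$ by two operations $\pop_1$.
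\item Push $\langle d,p,\gamma\rangle$, where $p$ and $\gamma$ are the state and the top symbol reached by $\Pp$.
\end{enumerate}
Let $\code(v)$ be the result of applying this procedure to the initial stack, for the successive directions of $v$.

The added symbols change only the lengths of $1$-stacks, so they do not affect pointers of orders $2,\dots,n$. An induction on $|v|$ therefore shows that $\code(v)$ is defined exactly when $v$ is a node of $t$, and that it has the following properties.
\begin{enumerate}
\item[(a)] It has $|v|+1$ elements. For every ancestor $u$ of $v$, its first $|u|+1$ elements form $\code(u)$.
\item[(b)] Erasing the tag and all symbols $\star$ from its top $n$-stack gives the stack of $\Pp$ at $v$.
\item[(c)] Let $\gamma\ne\bot$ be a symbol of the latter stack, created by a step that belongs to $u$. Directly below $\gamma$ in $\code(v)$ lies a symbol $\star$ with pointer $|u|+1$.
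\end{enumerate}
For (c), note that the $(n+1)$-stack has length $|u|+2$ while a stride from $u$ is simulated. The tags spell out $v$, so $\code$ is injective. The top symbol of $\code(v)$ determines $t(v)$ and whether $\lk(v)$ is defined.

\emph{Moves.}
Descents are performed as above, $\stay$ by $\nop$, and $\up$ by $\pop_{n+1}$. The last is correct by (a), and does not apply at the root. If $\lk(v)$ is defined, then $\jump$ is performed by $\pop_1,\pop_1,\col_{n+1}$; otherwise $\Pp^+$ blocks. The two pops remove the tag and the top symbol of $\Pp$. By (c) and (a), the collapse then yields $\code(\lk(v))$.

\emph{Visible configurations.}
Suppose that $\Ww$ reaches a visible configuration $(q,v)$. If its link instruction is $\jump$ and $\lk(v)$ is defined, then $\Pp^+$ executes $\cpy_{n+1},\p   op_1$, which exposes a copy of the symbol below the tag. It becomes visible with instruction $\tp$, and begins its next stride with $\pop_{n+1}$. In all other cases it becomes visible on $\code(v)$ itself, with instruction $\tp$ if that of $\Ww$ is $\up$, and $\none$ otherwise.

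The visible state records only $q$, $t(v)$, and which case applies. Hence the visible configuration of $\Pp^+$ is an injective function of $(q,v)$, and the two graphs are isomorphic.

\emph{Links.}
Let $u$ be an ancestor of the current node $v$. By Fact~\ref{fact:departure}, the element number $|u|+2$ of the current stack was built while the departure from $u$ was simulated, and has not been altered since. In particular, the tag on top was created during the departure from the parent of $v$. If $u=\lk(v)$, then the symbol below the tag originates from a push made while this element was built. It was thus created during the departure from $\lk(v)$. In both cases $\Pp^+$ and $\Ww$ designate steps of corresponding strides, so the links agree.

Finally, for $n=0$ we let $\code(v)$ be the $1$-stack consisting of $\bot$ and one tag $\langle d,p\rangle$ for each letter of $v$. A descent pushes a tag, and $\up$ pops one. No jump is possible, since $t$ is plain. The top tag was created during the departure from the parent, so the same link instructions work.
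\end{proof}

\subsection{From stacks to walkers}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
A stack will be represented by a sequence of operations that builds it without ever shortening it at the highest order. We first treat the case $n\ge2$.

\emph{The tree.}
Let $D$ be the set of operations used by $\Pp$, other than $\nop$, $\pop_n$, and $\col_n$. The automaton $\Pp^-$ has $D$ as its set of actions, and has no silent states. It executes every action on its own $(n-1)$-stack, treating $\cpy_n$ as $\nop$, and treating symbols of order $n$ as symbols of order $1$. Its state remembers the last action, if any. Its output label consists of this action and the top symbol, and its link instruction is always $\tp$. Let $t$ be the linked tree it generates.

Whether an operation from $D$ applies to an $n$-stack depends only on the top $(n-1)$-stack, and not on the pointers of order $n$. So the nodes of $t$ are exactly the words $x\in D^*$ that can be applied to the initial $n$-stack. Write $\stk(x)$ for the result. The label of $x$ shows the top symbol of $\stk(x)$, and $\lk(x)$ is the prefix of $x$ that precedes the push creating this symbol.

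\emph{Pops and collapses.}
Write
\[
 x=x_0\,\cpy_n\,x_1\cdots\cpy_n\,x_m,
\]
where no $x_i$ contains $\cpy_n$. Operations in the words $x_i$ change only the last element of the $n$-stack. Consequently, $\stk(x)$ has $m+1$ elements, and for $1\le i\le m$ its first $i$ elements form
\begin{equation}\label{eq:prefix}
 \stk(x_0\,\cpy_n\cdots\cpy_n\,x_{i-1}).
\end{equation}
When $m\ge1$, let $\cut(x)$ be the prefix of $x$ that precedes its last $\cpy_n$. We claim that
\begin{equation}\label{eq:cut}
 \pop_n(\stk(x))=\stk(\cut(x)),\qquad
 \col_n(\stk(x))=\stk(\cut(\lk(x))),
\end{equation}
where the second equality assumes that the top symbol has order $n$. In each equality, one side is defined exactly when the other is.

The first equality is \eqref{eq:prefix} for $i=m$. For the second, suppose that the top symbol was created within $x_j$. The $n$-stack then had length $j+1$, so the pointer is $j$. The word $\lk(x)$ contains exactly $j$ occurrences of $\cpy_n$. Both sides are thus undefined for $j=0$, and both equal \eqref{eq:prefix} with $i=j$ otherwise.

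The same reasoning proves \eqref{eq:cut} when every symbol is annotated with the position in $x$ of the push that created it.

\emph{The walker.}
The walker $\Ww$ stores the state of $\Pp$, and reads the top symbol from the label. It simulates an operation from $D$ by descending in that direction, and $\nop$ by $\stay$. For $\pop_n$ it moves up, through silent states, until it has just left a node whose last action is $\cpy_n$. This leads from $x$ to $\cut(x)$, and blocks if $\cut(x)$ is undefined. For $\col_n$ it checks the order of the top symbol, jumps, and continues as for $\pop_n$. Its visible states and output labels are those of $\Pp$.

By \eqref{eq:cut}, the map $(p,x)\mapsto(p,\stk(x))$ is a covering. Hence the two unfoldings have the same nodes and labels.

\emph{Links.}
The following invariant holds whenever a step of $\Pp$ has been simulated and $\Ww$ is at $x$. If a symbol of $\stk(x)$ is annotated with position $i$, then in the run of $\Pp$ it was created by the step simulated by the departure from the prefix of $x$ of length $i-1$.

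Indeed, a descent keeps all earlier departures and adds one, which accounts for a newly pushed symbol. Copies inherit both the annotation and the creating step. A simulation of $\pop_n$ or $\col_n$ ends in a prefix of $x$, and keeps the departures from all ancestors of this prefix. It thus preserves the invariant by the annotated form of \eqref{eq:cut}.

In particular, the top symbol was created by the departure from $\lk(x)$. It suffices to give $\Ww$ the link instruction $\jump$ where $\Pp$ has $\tp$, and $\none$ elsewhere.

For $n=1$ we take the regular plain tree $t=\Gamma^*$, with each node labelled by its last letter and the root by $\bot$. A push is a descent, $\pop_1$ is $\up$, and the instruction $\tp$ becomes $\up$. All these constructions take polynomial time.
\end{proof}

\subsection{Schemes and graphs}

A \emph{ranked tree} is a plain tree in which the label of each node determines a number $r$, and the node has children exactly in directions $1,\dots,r$. By the theorem of Hague et al.~\cite{HMOS}, a ranked tree is generated by a recursion scheme of order $n$ if and only if it is generated by a CPDA of order $n$. Here we consider trees without leaves caused by divergence; such leaves can be turned into ordinary ones without changing the order~\cite{Had}. We obtain:

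\begin{corollary}
A ranked tree is generated by a recursion scheme of order $n$ if and only if it results from a linked tree of level $n$ by erasing the links.\qed
\end{corollary}

The constructions also locate each use of collapse:

\begin{corollary}
Let $K\subseteq\{2,\dots,n\}$. A linked tree is generated by a CPDA of order $n$ that uses $\col_k$ only for $k\in K$ if and only if it has the form
\[
 \Unf(\Ww_n,\dots\Unf(\Ww_1,t_0)\dots),
\]
where $t_0$ is regular and $\Ww_k$ has transitions with the move $\jump$ only for $k\in K$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:raise}, the only new collapse is $\col_{n+1}$, and it serves only to simulate a jump. In Lemma~\ref{lem:lower}, the automaton $\Pp^-$ uses no collapse that $\Pp$ does not use, and $\Ww$ jumps only to simulate $\col_n$.
\end{proof}

For $K=\emptyset$, this gives back the description of safe trees in the Caucal hierarchy.

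\begin{remark}
Collapsible pushdown graphs are usually defined from nondeterministic automata, by taking an $\varepsilon$-closure. Such an automaton becomes deterministic when its transition rules are used as actions. Its graph is recovered by renaming the actions, some of them to $\varepsilon$, and closing under $\varepsilon$-edges. Apply the same renaming and closure to graphs of walkers. Coverings lift all paths, so the two lemmas give the following. Every graph obtained in this way from a tree of level $n$ is isomorphic to a collapsible pushdown graph of order $n+1$. Conversely, every collapsible pushdown graph of order $n+1$ is bisimilar to a graph obtained in this way.
\end{remark}

\section{A transfer theorem for linked trees}\label{sec:transfer}

We now reduce properties of $\Unf(\Ww,t)$ to properties of $t$, by a translation that does not depend on $t$. Properties are given by marking automata, which are defined right after the statement.

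\begin{theorem}\label{thm:transfer}
Given a walker $\Ww$ and a marking automaton $\Aa$, one can construct a one-way marking automaton $\Aa'$ such that, for every linked tree $t$,
\[
 \Aa\text{ accepts }\Unf(\Ww,t)\quad\Longleftrightarrow\quad\Aa'\text{ accepts }t.
\]
\end{theorem}

\paragraph{Marking automata.}
A \emph{marking automaton} has a finite set $S$ of states, each owned by Eve or by Adam, and an initial state. It also has a finite set $C$ of \emph{marks}, and a set $P=\{0,\dots,k\}$ of \emph{priorities}. A \emph{record} is a pair in $C\times P$. A \emph{transition} is a tuple $(m,c,p,s')$ of a move, a mark, a priority, and a state. For every state $s$, label $\ell$, and two records $r_1,r_2$, each of which may be absent, the automaton specifies a set $\Delta(s,\ell,r_1,r_2)$ of transitions. It is \emph{one-way} if no transition is a return.

Acceptance of a linked tree $t$ is defined by a game. A position is a triple $(s,v,\mu)$, where $\mu$ assigns a record to every ancestor of $v$. The game starts at the root in the initial state. The owner of $s$ chooses
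\[
 (m,c,p,s')\in\Delta\bigl(s,\,t(v),\,\mu(\text{parent of }v),\,\mu(\lk(v))\bigr),
\]
where a record is absent if the node in question does not exist. A player who has no transition, or who chooses an impossible move, loses. Otherwise the play continues in state $s'$ at the target of $m$, and $\mu$ is updated as follows.
\begin{itemize}
\item If $m$ is a descent, $v$ receives the record $(c,p)$.
\item Records of nodes that are no longer ancestors are deleted.
\item Every other record $(c',p')$ becomes $(c',\max(p',p))$.
\end{itemize}
Thus the record of $u$ holds the mark written at the departure from $u$, and the largest priority seen from that step on. Eve wins an infinite play if the largest priority occurring infinitely often is even. The automaton \emph{accepts} $t$ if she has a winning strategy.

Ordinary alternating parity automata are the one-way marking automata that ignore records.

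Theorem~\ref{thm:transfer} is a consequence of two lemmas:

\begin{lemma}\label{lem:pull}
Given a walker $\Ww$ and a one-way marking automaton $\Aa$, one can construct in polynomial time a marking automaton $\Bb$, with two more priorities, that accepts a linked tree $t$ exactly when $\Aa$ accepts $\Unf(\Ww,t)$.
\end{lemma}

\begin{lemma}\label{lem:oneway}
Given a marking automaton $\Aa$, one can construct in exponential time a one-way marking automaton $\Bb$, with the same priorities, that accepts the same linked trees.
\end{lemma}

To obtain the theorem, make $\Aa$ one-way by Lemma~\ref{lem:oneway}, apply Lemma~\ref{lem:pull}, and make the result one-way again.

\subsection{Following the walker}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
Consider a position of $\Aa$ with state $s$, at a node $w$ whose run ends in $(q,v)$. It is represented by a position of $\Bb$ at $v$, with the \emph{main} state $(s,q,r)$. This state has the same owner as $s$, and $r$ is the record of the parent of $w$. The marks of $\Bb$ are those of $\Aa$. We maintain the following invariant at main positions:
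\begin{quote}
If $u$ is an ancestor of $v$, the departure from $u$ belongs to $w'$, and $w'$ has the record $(c,p)$ in the game of $\Aa$, then $u$ has the record $(c,p+2)$ in the game of $\Bb$.
\end{quote}

From $q$ and $t(v)$, the automaton $\Bb$ obtains the label of $w$ and the link instruction. By the invariant, it then finds the record of $\lk(w)$ at the parent of $v$ or at $\lk(v)$, according to the instruction. So it knows which transitions $(m,c,p,s')$ are offered in the game of $\Aa$. The current player $X$ chooses one of them, and $\Bb$ simulates it as follows.

If $m=\stay$, then $\Bb$ stays with priority $p+2$, and updates $s$ and $r$. If $m$ is an action, then $\Bb$ follows the $m$-stride of $\Ww$ through states owned by $X$, with no further choices. It writes the mark $c$ at every descent. The step that completes the stride in a visible state $q'$ has priority $p+2$, and enters the main state $(s',q',(c,p))$. All earlier steps have priority $1$ if $X$ is Eve, and $0$ if $X$ is Adam.

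If the stride blocks or is infinite, $X$ loses. This agrees with the game of $\Aa$, where $X$ has then chosen an impossible move. If the stride is completed, the surviving records written during it are $(c,p+2)$, and the priorities in older records have been raised to at least $p+2$. The invariant is therefore preserved.

The game of $\Bb$ is thus the game of $\Aa$ with some transitions subdivided into forced steps. In corresponding infinite plays, the largest recurring priorities differ by $2$. Hence Eve wins one game exactly when she wins the other.
\end{proof}

\subsection{Eliminating returns}

\begin{proof}[Proof of Lemma~\ref{lem:oneway}]
Before each descent, Eve announces in which ways the play may come back. Adam either picks one of them, or lets the descent happen. In the second case the announcement is stored in the mark, so that it can be checked from any node that has a return to this one.

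\emph{Construction.}
A \emph{claim} is a set $R\subseteq P\times S$. A mark of $\Bb$ is a pair $(c,R)$ of a mark of $\Aa$ and a claim. The \emph{main} states of $\Bb$ are the states of $\Aa$, with the same owners. In a main state, the owner $X$ chooses one of the transitions $\tau=(m,c,p,s')$ that $\Aa$ offers when claims are ignored. There are three cases.
\begin{enumerate}
\item If $m=\stay$, the transition is executed unchanged.
\item If $m$ is a return, it is offered only when its target has a record $((c',R),p')$. The play ends, and Eve wins exactly when $(\max(p',p),s')\in R$. Formally, $\Bb$ stays and enters a state of the loser that has no transitions.
\item If $m$ is a descent, Eve chooses a claim $R$, and Adam has two options. He may \emph{skip}: he picks $(p'',s'')\in R$, and $\Bb$ stays and enters $s''$ with priority $p''$. Or he may \emph{test}: from an auxiliary state owned by $X$, the automaton executes $(m,(c,R),p,s')$.
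\end{enumerate}
All auxiliary steps are $\stay$ moves of priority $0$. The automaton $\Bb$ is one-way and has exponential size. A \emph{round} is the part of a play of $\Bb$ between two consecutive main positions.

\emph{Blocks.}
We divide each finite play of $\Aa$ into \emph{blocks}, by induction on its length. A $\stay$ step or a descent forms a new block. A return to $u$ merges the departure from $u$, everything after it, and itself into one block, called an \emph{excursion}. This is well defined, because the blocks consisting of a single descent are always exactly the departures from the ancestors of the current node.

The \emph{outcome} of an excursion is the pair $(p,s)$ of its largest priority and its last state. An excursion starts and ends at the same node, and does not leave the subtree of this node. So it changes the position exactly as a $\stay$ step with priority $p$ into state $s$ would.

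A sequence $\rho$ of rounds of $\Bb$ \emph{matches} a finite play $\pi$ of $\Aa$ if its rounds correspond, in order, to the blocks of $\pi$ as follows.
\begin{itemize}
\item A round of type (1) corresponds to the same $\stay$ step.
\item A test of $\tau$ corresponds to the descent $\tau$.
\item A skip of $\tau$ with the pair $(p,s)$ corresponds to an excursion that begins with $\tau$ and has outcome $(p,s)$.
\end{itemize}
A round and its block have the same largest priority. Moreover, the last positions of $\rho$ and $\pi$ agree once claims are erased. In particular, the pair checked in case (2) is the outcome of the excursion that $\tau$ would complete in $\pi$.

\emph{From $\Aa$ to $\Bb$.}
Let $\sigma$ be a winning strategy of Eve in the game of $\Aa$. While playing in the game of $\Bb$, she maintains a matching play $\pi$ consistent with $\sigma$, which she only ever extends. In her main states she follows $\sigma$. A $\stay$ transition is appended to $\pi$.

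Suppose that a descent $\tau$ is chosen. If it is impossible, it was chosen by Adam. Eve then claims $\emptyset$, so that he must test and loses. Otherwise she claims the set of outcomes of all excursions $e$ beginning with $\tau$ such that $\pi e$ is consistent with $\sigma$. If Adam skips, she appends an excursion with the chosen outcome to $\pi$. If he tests, she appends $\tau$.

Suppose that a return $\tau$ to $u$ is chosen. Then $\pi\tau=\pi_0e$, where $\pi_0$ is the play that Eve held when making the claim now stored at $u$, and $e$ is an excursion. As $\pi\tau$ is consistent with $\sigma$, the outcome of $e$ is in that claim, and Eve wins.

Finally, a play with infinitely many rounds yields an infinite play consistent with $\sigma$ and with the same largest recurring priority. Eve wins it as well.

\emph{From $\Bb$ to $\Aa$.}
Let $\sigma'$ be a winning strategy of Eve in the game of $\Bb$. While playing in the game of $\Aa$, she maintains a matching sequence $\rho$ consistent with $\sigma'$. In her own states she plays the transition selected by $\sigma'$. Its move is possible, since impossible returns are not offered, and an impossible descent would lose to a test.

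After a $\stay$ step by either player, she appends it to $\rho$. After a descent she appends its test, with the claim prescribed by $\sigma'$.

Now suppose that a return to $u$ is played. Choosing it after $\rho$ would end the game of $\Bb$, and Eve would win, because this play is consistent with $\sigma'$. So the outcome of the completed excursion lies in the claim $R$ stored at $u$. Eve deletes from $\rho$ the test that wrote this claim, and all later rounds. In their place she puts the skip with the same transition, the same claim $R$, and this outcome. Only a choice of Adam has been changed, so the new sequence is consistent with $\sigma'$. It matches the extended play.

Eve thus never loses a finite play. Consider an infinite one, visiting the nodes $v_0,v_1,\dots$. Call a time $i$ \emph{stable} if all later nodes lie in the subtree of $v_i$. There are infinitely many stable times. Indeed, given $j$, choose $i\ge j$ with $|v_i|$ minimal; leaving the subtree of $v_i$ would require a return to a shorter node.

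After a stable time $i$, no return goes to an ancestor of $v_i$. So no block present at time $i$ is ever merged, and no round present at that time is ever deleted. The sequences $\rho$ at stable times therefore form a strictly increasing chain. Their union is an infinite play consistent with $\sigma'$, whose rounds correspond to consecutive finite segments that cover the play of $\Aa$. The largest recurring priority is the same in both plays, so Eve wins.
\end{proof}

\subsection{Decidability}

Call a linked tree \emph{decidable} if there is an algorithm that tells which marking automata accept it.

\begin{corollary}
If $t$ is decidable, then so is $\Unf(\Ww,t)$, for every walker $\Ww$. In that case the graph of $\Ww$ on $t$ has a decidable $\mu$-calculus theory, and $\Unf(\Ww,t)$ with its links erased has a decidable MSO theory.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:transfer}. An MSO sentence about plain trees can be translated into a parity automaton~\cite{Tho}. A $\mu$-calculus formula holds at the initial vertex of a graph exactly when it holds at the root of the unfolding, where it is expressible in MSO.
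\end{proof}

\begin{corollary}
Fix $n\ge1$. Given a one-way marking automaton and a CPDA of order $n$, one can decide in $n$-fold exponential time whether the automaton accepts the generated linked tree.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:lower} $n$ times gives, in polynomial time, a regular tree and $n$ walkers. Remove the walkers one at a time by Lemmas~\ref{lem:pull} and~\ref{lem:oneway}. This leaves a one-way automaton of $n$-fold exponential size, with $2n$ more priorities, running on a regular plain tree.

In this game, the future depends only on the state, the current subtree, and the record of the parent. It is therefore a finite parity game. If it has $N$ positions and $k$ priorities, it can be solved in time $N^{O(k)}$, which is within the bound.
\end{proof}

For automata that ignore records, this is the known bound for trees of order $n$~\cite{Ong,HMOS}.

\begin{remark}\label{rem:labels}
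The links in Example~\ref{ex:one} can be recovered by matching brackets. One might thus hope to pass plain trees from one level to the next, and to let walkers jump to the last unmatched bracket. This already fails for trees of order $1$.

Take a deterministic pushdown automaton reading two kinds of brackets. Let $t$ be the tree of words that it can read, labelled by acceptance. Link each word to the prefix preceding its last unmatched opening bracket, disregarding kinds. A marking automaton can let Eve choose a branch, store the kind of each opening bracket in a mark, and check it at the closing bracket. It can thus test whether the pushdown automaton accepts some well-bracketed word. This is undecidable, since the brackets can spell the operations on a second stack. It is therefore essential that links are produced by the unfolding, together with the tree.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

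The main question that remains is whether the covering in Lemma~\ref{lem:lower} can be made an isomorphism. Our tree has one node for each way of building a stack, so a pop and a collapse of lower order that give the same stack lead to different nodes. An isomorphism would need a canonical representation of stacks that a walker can keep up to date. It would also be interesting to find a logic equivalent to marking automata. Such a logic would play for linked trees the role that MSO plays in the Caucal hierarchy.

\begin{thebibliography}{99}

\bibitem{ACM} R. Alur, S. Chaudhuri, P. Madhusudan. Languages of nested trees. CAV 2006.

\bibitem{BCCP} D. Barozzini, L. Clemente, T. Colcombet, P. Parys. Cost automata, safe schemes, and downward closures. \emph{Fundamenta Informaticae} 188(3), 2022. arXiv:2004.12187.

\bibitem{Bro11} C. H. Broadbent. \emph{On Collapsible Pushdown Automata, their Graphs and the Power of Links}. DPhil thesis, University of Oxford, 2011.

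\bibitem{Bro12} C. H. Broadbent. Prefix rewriting for nested-words and collapsible pushdown automata. ICALP 2012.

\bibitem{BCOS} C. H. Broadbent, A. Carayol, C.-H. L. Ong, O. Serre. Higher-order recursion schemes and collapsible pushdown automata: logical properties. \emph{ACM Transactions on Computational Logic} 22(2), 2021. arXiv:2010.06366.

\bibitem{CW} A. Carayol, S. W\"ohrle. The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata. FSTTCS 2003.

\bibitem{Cau} D. Caucal. On infinite terms having a decidable monadic theory. MFCS 2002.

\bibitem{CoW} B. Courcelle, I. Walukiewicz. Monadic second-order logic, graph coverings and unfoldings of transition systems. \emph{Annals of Pure and Applied Logic} 92(1), 1998.

\bibitem{Had} A. Haddad. IO vs OI in higher-order recursion schemes. FICS 2012.

\bibitem{HMOS} M. Hague, A. S. Murawski, C.-H. L. Ong, O. Serre. Collapsible pushdown automata and recursion schemes. LICS 2008. The equivalence theorem appears in full in \emph{ACM Transactions on Computational Logic} 18(3), 2017.

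\bibitem{Kar} A. Kartzow. First-order logic on higher-order nested pushdown trees. \emph{ACM Transactions on Computational Logic} 14(2), 2013. arXiv:1202.1980.

\bibitem{KNU} T. Knapik, D. Niwi\'nski, P. Urzyczyn. Higher-order pushdown trees are easy. FoSSaCS 2002.

\bibitem{KO} N. Kobayashi, C.-H. L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. LICS 2009.

\bibitem{Ong} C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. LICS 2006.

\bibitem{Par20} P. Parys. On the expressive power of higher-order pushdown systems. \emph{Logical Methods in Computer Science} 16(3), 2020. arXiv:2008.00650.

\bibitem{Par21} P. Parys. Higher-order model checking step by step. ICALP 2021.

\bibitem{SW} S. Salvati, I. Walukiewicz. Evaluation is MSOL-compatible. FSTTCS 2013.

\bibitem{Sti} C. Stirling. Dependency tree automata. FoSSaCS 2009.

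\bibitem{Tho} W. Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume 3. Springer, 1997.

\bibitem{TO} T. Tsukada, C.-H. L. Ong. Compositional higher-order model checking via $\omega$-regular games over B\"ohm trees. CSL-LICS 2014.

\bibitem{Wal} I. Walukiewicz. Pushdown processes: games and model-checking. \emph{Information and Computation} 164(2), 2001.

\end{thebibliography}

\end{document}
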